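\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SetCover}{\textnormal{\textsc{Set Cover}}}
\newcommand{\MCC}{\textnormal{\textsc{Multicolored Clique}}}

\title{Conflict-Free Cuts: A Single-Exponential Algorithm\\ in the Conflict Surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge cut of a host graph $G$ is conflict-free if no two of its edges are adjacent in a given conflict graph $\widehat G$ on $E(G)$. Let $G$ have $n$ vertices and $m$ edges, and let $q$ count the conflicts. Kalyanasundaram and Kumar recently solved the conflict-free cut problem in polynomial time when the conflicts form a matching and $m\le2n$. They extended this to an XP algorithm in the conflict surplus $\eta=\max\{0,q-n\}$, and closed with three open questions. We answer all three by randomized algorithms with one-sided error.
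\begin{itemize}
\item For arbitrary conflicts, a conflict-free cut can be found in $2^{\eta}n^{O(1)}$ time and polynomial space.
\item For matching conflicts, the running time is polynomial whenever $m\le2n+O(\log n)$. On every host it is at most $2^{s_4(G)/4}n^{O(1)}$, where $s_4(G)=\sum_v\max\{0,d_G(v)-4\}$.
\item On hosts of maximum degree four, local conflicts whose components are four-cycles, edges, or isolated vertices can be handled in polynomial time.
\item The logarithmic range and the single-exponential dependence on $\eta$ are best possible unless $\mathrm W[1]$ has randomized FPT algorithms. A base smaller than $2$ would give a base smaller than $2$ for \SetCover{} with sets of unrestricted size.
\end{itemize}
The algorithms rest on an identity in characteristic two. It expresses the sum over $\bits^d$ of a product of $d+k$ affine forms through one determinant over a ring of dimension $2^k$.
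\end{abstract}

\section{Introduction}\label{sec:introduction}
This paper determines how the difficulty of finding a conflict-free cut grows once the conflicts outnumber the vertices. We begin with the problem.

\begin{definition}[Conflict-Free Cut]
An instance of \emph{CF-cut} consists of a simple connected \emph{host} $G=(V,E)$ and a \emph{conflict graph} $\widehat G$ with vertex set $E$. A solution, also called a \emph{CF-cut}, is an independent set of $\widehat G$ whose removal from $G$ leaves a disconnected graph.
\end{definition}

The edges of $\widehat G$ are the \emph{conflicts}. They are \emph{matching} if $\Delta(\widehat G)\le1$, \emph{exactly $1$-regular} if every host edge lies in exactly one of them, and \emph{local} if any two conflicting edges meet in $G$. Put $n=|V|$, $m=|E|$, and $q=|E(\widehat G)|$. The \emph{conflict surplus} and the \emph{degree-four surplus} are
\[
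 \eta=\max\{0,q-n\},\qquad s_4(G)=\sum_{v\in V}\max\{0,d_G(v)-4\}.
\]

The problem is due to Rauch, Rautenbach, and Souza~\cite{RRS}. For exactly $1$-regular conflicts, they proved NP-completeness at maximum degree five and observed that a cut always exists when $m<2n$. Kalyanasundaram and Kumar first settled the planar case~\cite{KKplanar}, and then gave a polynomial-time algorithm for all matching instances with $m\le2n$~\cite{KK}. That algorithm reduces the problem to finding two vertex-disjoint directed cycles, which is possible by a theorem of McCuaig~\cite{McCuaig}. Using the cycle-packing theory of Reed, Robertson, Seymour, and Thomas~\cite{RRST}, they also obtained an XP algorithm in $\eta$ and, for matching conflicts, an FPT algorithm in $s_4(G)$. The latter is single-exponential on planar hosts. They ask~\cite[Section~7]{KK}:
\begin{enumerate}[(Q1)]
\item whether the problem is FPT in $\eta$, at least for exactly $1$-regular conflicts;
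\item whether $2^{O(s_4(G))}n^{O(1)}$ time suffices for matching conflicts without planarity;
\item how hard the problem is at maximum degree four when the conflicts are local and $\widehat G$ is a disjoint union of four-cycles.
\end{enumerate}

\subsection{Our contributions and discussion}
Our main result is a randomized algorithm that finds a CF-cut in $2^{\eta}n^{O(1)}$ time and polynomial space (Theorem~\ref{thm:eta}). It makes no assumption on the host or on the conflicts, and it answers (Q1). For matching conflicts, it extends the polynomial range from $m\le 2n+O(1)$ to $m\le2n+O(\log n)$. It also runs in $2^{s_4(G)/4}n^{O(1)}$ time on arbitrary hosts, which answers (Q2) (Corollary~\ref{cor:matching}).

The algorithm does not use directed cycles. Color the two sides of a cut with the elements of $\F_2$. A conflict then says that at least one of two linear forms vanishes, so we are looking for a nonzero vector that satisfies $q$ such \emph{linear clauses} in $n-1$ variables. We solve every system of $d+k$ linear clauses in $d$ variables in $2^k(d+k)^{O(1)}$ time (Theorem~\ref{thm:clauses}). To do so, we replace each clause by a random affine form over a field of characteristic two and sum the product of these forms over $\bits^d$. For $k=0$ the sum is a determinant. The main step shows that $k$ further factors can be absorbed into the first $d$, at the price of working over a ring of dimension $2^k$ (Theorem~\ref{thm:sum}).

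Linear clauses can describe a conflict component more economically than its list of conflicts does. A clique on $r$ vertices needs only $r-1$ clauses, and a local four-cycle at maximum degree four costs only two. This gives a polynomial-time answer to (Q3) (Theorem~\ref{thm:components}) and completes the classification for components in $\{K_1,K_2,K_3,C_4\}$ (Corollary~\ref{cor:classification}).

A reduction from \SetCover{} shows that these bounds leave little room (Theorem~\ref{thm:lower}). Under the assumption that $\mathrm W[1]$ has no randomized FPT algorithms, the term $O(\log n)$ cannot be enlarged by any computable unbounded factor, and the exponent $\eta$ cannot be reduced by one. Lowering the base $2$ would lower it for general \SetCover{} as well. All of this holds for local, exactly $1$-regular conflicts. Table~\ref{tab:main} compares the bounds with the earlier ones.

In one respect we fall short of the questions as posed. The algorithms of~\cite{KK} are deterministic, whereas ours choose one random point. They never return an invalid cut, but may miss a cut with small probability. We do not know a deterministic FPT algorithm in $\eta$.

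\begin{table}[tb]
\caption{Earlier and new bounds, with polynomial factors omitted. The new algorithms are randomized. Here $\varphi$ is any computable nondecreasing unbounded function.}
\label{tab:main}
\centering\small
\begin{tabular}{
>{\raggedright\arraybackslash}p{.23\linewidth}
>{\raggedright\arraybackslash}p{.19\linewidth}
>{\raggedright\arraybackslash}p{.20\linewidth}
>{\raggedright\arraybackslash}p{.26\linewidth}}
\toprule
Host or parameter & Conflicts & Known~\cite{KK} & This paper\\
\midrule
Parameter $\eta$ & Arbitrary & XP & $2^{\eta}$ (Theorem~\ref{thm:eta})\\
\addlinespace
$m\le2n+O(\log n)$ & Matching & Polynomial for $m\le2n+O(1)$ & Polynomial (Corollary~\ref{cor:matching})\\
\addlinespace
Parameter $s_4$ & Matching & FPT; $2^{O(s_4)}$ if planar & $2^{s_4/4}$ (Corollary~\ref{cor:matching})\\
\addlinespace
Maximum degree four & Local; components $K_1,K_2,C_4$ & Open & Polynomial (Theorem~\ref{thm:components})\\
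\addlinespace
$m\le2n+\varphi(n)\log_2n$ & Local, exactly $1$-regular & --- & Not in P unless $\mathrm{FPT}=\mathrm W[1]$ (Theorem~\ref{thm:lower})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related results}
Das et al.~\cite{Das} treat structural parameters of CF-cut and its size-bounded variant. The dependence on $s_4(G)$ in~\cite{KK} is governed by the Erd\H{o}s--P\'osa function for directed cycles, and is a tower for the decision problem. Campos et al.~\cite{Campos} have announced a polynomial bound on that function, which would give deterministic decision in $2^{s_4(G)^{O(1)}}n^{O(1)}$ time. The function is at least of order $k\log k$~\cite{RRST}, so improving it cannot by itself settle (Q2).

In satisfiability, the number of clauses minus the number of variables is called the deficiency. Szeider~\cite{Szeider} solved CNF formulas of maximum deficiency $k$ in $2^k$ times polynomial time, by branching. Theorem~\ref{thm:clauses} is a counterpart for disjunctions of homogeneous linear equations. Arvind and Guruswami~\cite{AG} study such disjunctions under other measures.

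Several of our tools are standard. Summation over the Boolean cube is the argument behind the Chevalley--Warning theorem. The ring we use is the one of Koutis~\cite{Koutis} and Williams~\cite{Williams}, and we extract a coefficient in polynomial space by sieving, as in~\cite{BHKK}. Cancellation modulo powers of two has been used to compute permanents~\cite{Valiant}, shortest even cycles~\cite{BHK}, and two disjoint paths in acyclic digraphs~\cite{AVW}. The last of these was the starting point for Section~\ref{sec:sums}. We are not aware of an earlier occurrence of Theorem~\ref{thm:sum}.

Refutations of the Exponential Time Hypothesis and of the Set Cover Conjecture have recently been announced; see~\cite{Molter,CMZ}. Our lower bounds rely on neither. The argument from $\mathrm{FPT}\ne\mathrm W[1]$ follows the pattern surveyed by Molter~\cite{Molter}. The one statement marked $\star$ is known, and we prove it in the appendix for completeness.

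\section{Preliminaries}\label{sec:preliminaries}
Hosts have at least two vertices. For notions of parameterized complexity, see~\cite{Book}.

\paragraph{Conflicts and colorings.}
A \emph{coloring} is a map $f:V\to\F_2$. For an edge $e=uv$, let
\[
 y_e=f(u)+f(v),
\]
so that $y_e=1$ exactly when $e$ runs between the two color classes. A coloring is \emph{feasible} if
\begin{equation}\label{eq:conflict}
 (y_e=0)\lor(y_{e'}=0)\qquad\text{for every conflict }\{e,e'\}.
\end{equation}
For a nonconstant feasible coloring, the edges with $y_e=1$ form a CF-cut. Conversely, if $F$ is a CF-cut, the indicator function of a component of $G-F$ is nonconstant and feasible. Exchanging the two colors changes no $y_e$, so we may fix the color of any one vertex to be zero.

\paragraph{Linear clauses.}
A \emph{linear clause} in the variables $x_1,\ldots,x_d$ is a condition $(\lambda(x)=0)\lor(\mu(x)=0)$, where $\lambda$ and $\mu$ are homogeneous linear forms over $\F_2$. Taking $\lambda=\mu$ gives a single equation. The zero vector satisfies every linear clause.

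\paragraph{Algebra and running times.}
Rings are commutative and have characteristic two, and we identify $\bits$ with the subring $\F_2$. We use two standard facts. A determinant of order $d$ over any commutative ring can be computed with $d^{O(1)}$ ring operations and no division~\cite{Berkowitz}. A nonzero polynomial of total degree at most $N$ over a finite field $K$ vanishes at a uniformly random point with probability at most $N/|K|$~\cite{Schwartz,Zippel}.

A randomized algorithm \emph{finds} an object if it returns either a valid object or nothing, and returns an object with probability at least $3/4$ whenever one exists. Time and space bounds hold on every run. Repetition makes the failure probability exponentially small.

\section{Boolean sums in characteristic two}\label{sec:sums}
This section contains the algebraic core of the paper. It is deterministic and does not refer to graphs.

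\begin{theorem}\label{thm:sum}
Let $d\ge1$ and $k\ge0$, and let $K$ be a finite field of characteristic two with more than $2d$ elements. Given homogeneous linear forms $L_1,\ldots,L_{d+k}$ over $K$ in $d$ variables, the sum
\[
 Z=\sum_{x\in\bits^d}\ \prod_{i=1}^{d+k}\bigl(1+L_i(x)\bigr)
\]
can be computed with $2^k(d+k)^{O(1)}$ field operations, storing $(d+k)^{O(1)}$ field elements.
\end{theorem}

\paragraph{Proof overview.}
We mark the last $k$ forms by variables of square zero. Their product then becomes a multiplicative function of $x$, and we rewrite it as a product of $d$ factors $1+\psi_iL_i(x)$, one for each of the first $d$ forms. Squaring is additive in characteristic two, so the product of $1+L_i(x)$ and $1+\psi_iL_i(x)$ is again affine on $\bits^d$. Only $d$ affine factors remain, and their sum is a determinant.

\subsection{Absorbing the surplus factors}
We start with the case $k=0$.

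\begin{observation}\label{obs:cube}
If a polynomial $g$ in $r$ variables has total degree at most $r$, then $\sum_{x\in\bits^r}g(x)$ is the coefficient of $x_1\cdots x_r$ in $g$. In particular, every $d\times d$ matrix $J$ satisfies
\[
 \sum_{x\in\bits^d}\ \prod_{i=1}^d\Bigl(1+\sum_{j=1}^dJ_{ij}x_j\Bigr)=\det J.
\]
\end{observation}
\begin{proof}
A monomial that omits a variable takes each of its values an even number of times, so its sum is zero. The only other monomial of degree at most $r$ is $x_1\cdots x_r$, whose sum is one. In the displayed product, the coefficient of $x_1\cdots x_d$ is the permanent of $J$. In characteristic two this equals the determinant.
\end{proof}

Consider the ring and the ideal
\[
 R=K[z_1,\ldots,z_k]/(z_1^2,\ldots,z_k^2),\qquad \mm=(z_1,\ldots,z_k).
\]
We have $\mm^{k+1}=0$. Moreover, \emph{every element of $\mm$ has square zero}, because the square of a sum is the sum of the squares.

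\begin{lemma}\label{lem:identities}
Let $L(x)=\sum_jc_jx_j$ with $c_j\in K$, and let $\psi\in\mm$. For every $x\in\bits^d$,
\begin{align}
 1+\psi L(x)&=\prod_{j:\,x_j=1}(1+\psi c_j),\label{eq:character}\\
 \bigl(1+L(x)\bigr)\bigl(1+\psi L(x)\bigr)&=1+\sum_{j=1}^d\bigl(c_j+\psi(c_j+c_j^2)\bigr)x_j.\label{eq:absorb}
\end{align}
\end{lemma}
\begin{proof}
Expanding the product in~\eqref{eq:character} and using $\psi^2=0$ gives the first identity. The left side of~\eqref{eq:absorb} is $1+L(x)+\psi(L(x)+L(x)^2)$, and $L(x)^2=\sum_jc_j^2x_j^2=\sum_jc_j^2x_j$.
\end{proof}

Write $L_i(x)=\sum_jA_{ij}x_j$ for $1\le i\le d$, and $L_{d+t}(x)=\sum_jB_{tj}x_j$ for $1\le t\le k$. For the rest of this subsection, assume that the matrix $A$ is invertible. For $\psi\in R^d$, define $\Gamma(\psi)\in R^d$ by
\[
 \Gamma_j(\psi)=\prod_{i=1}^d(1+\psi_iA_{ij})+\prod_{t=1}^k(1+z_tB_{tj}).
\]
We find a zero of $\Gamma$ by successive approximation:
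\begin{equation}\label{eq:iteration}
 \psi^{(0)}=0,\qquad \psi^{(r+1)}=\psi^{(r)}+(A^{\mathsf T})^{-1}\,\Gamma(\psi^{(r)}).
\end{equation}

\begin{lemma}\label{lem:lift}
All entries of $\psi^{(k)}$ lie in $\mm$, and $\Gamma(\psi^{(k)})=0$.
\end{lemma}
\begin{proof}
We show by induction that the entries of $\psi^{(r)}$ lie in $\mm$ and those of $\Gamma(\psi^{(r)})$ lie in $\mm^{r+1}$. For $r=0$, both products in $\Gamma_j$ are congruent to $1$ modulo $\mm$, so their sum lies in $\mm$.

For the inductive step, put $\psi=\psi^{(r)}$ and $\delta=(A^{\mathsf T})^{-1}\Gamma(\psi)$. The entries of $\delta$ lie in $\mm^{r+1}$. Expand $\prod_i(1+\psi_iA_{ij}+\delta_iA_{ij})$. A term containing an entry of $\delta$ together with a further entry of $\psi$ or $\delta$ lies in $\mm^{r+2}$. Hence
\[
 \Gamma_j(\psi+\delta)\equiv\Gamma_j(\psi)+\sum_i\delta_iA_{ij}=\Gamma_j(\psi)+\Gamma_j(\psi)=0\pmod{\mm^{r+2}}.
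\]
This completes the induction, and the lemma follows from $\mm^{k+1}=0$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $\psi=\psi^{(k)}$, and let $J$ be the $d\times d$ matrix over $R$ with entries
\[
 J_{ij}=A_{ij}+\psi_i(A_{ij}+A_{ij}^2).
\]
Then $Z$ is the coefficient of $z_1\cdots z_k$ in $(1+z_1)\cdots(1+z_k)\det J$.
\end{lemma}
\begin{proof}
Fix $x\in\bits^d$. Apply~\eqref{eq:character}, then $\Gamma(\psi)=0$, and then~\eqref{eq:character} again:
\[
 \prod_{t=1}^k\bigl(1+z_tL_{d+t}(x)\bigr)
 =\prod_{j:\,x_j=1}\ \prod_{t=1}^k(1+z_tB_{tj})
 =\prod_{j:\,x_j=1}\ \prod_{i=1}^d(1+\psi_iA_{ij})
 =\prod_{i=1}^d\bigl(1+\psi_iL_i(x)\bigr).
\]
Multiply by $\prod_{i\le d}(1+L_i(x))$. By~\eqref{eq:absorb}, the right side becomes $\prod_{i\le d}(1+\sum_jJ_{ij}x_j)$. Summing over $x$ and using Observation~\ref{obs:cube}, we obtain
\[
 \sum_{x\in\bits^d}\ \prod_{i=1}^d\bigl(1+L_i(x)\bigr)\prod_{t=1}^k\bigl(1+z_tL_{d+t}(x)\bigr)=\det J.
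\]
Finally, multiply both sides by $\prod_t(1+z_t)$. Since $(1+z_t)(1+z_tc)=1+z_t(1+c)$ in $R$, the coefficient of $z_1\cdots z_k$ on the left is $Z$.
\end{proof}

\subsection{Evaluation in polynomial space}
An element of $R$ has $2^k$ coordinates, but we need only one coordinate of the final result.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Suppose first that $A$ is invertible, and compute its inverse over $K$. The iteration~\eqref{eq:iteration} and a division-free determinant algorithm give a straight-line program for the element in Lemma~\ref{lem:formula}. It performs $(d+k)^{O(1)}$ additions and multiplications, starting from $z_1,\ldots,z_k$ and constants in $K$.

Interpreted in the polynomial ring $K[z_1,\ldots,z_k]$, the same program defines a polynomial $\Phi$. Its image in $R$ is the element in Lemma~\ref{lem:formula}. Passing to $R$ does not change the coefficient of $z_1\cdots z_k$, so this coefficient of $\Phi$ is $Z$. Let $\Phi_k$ be the homogeneous part of $\Phi$ of degree $k$. Observation~\ref{obs:cube} gives
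\[
 Z=\sum_{s\in\bits^k}\Phi_k(s).
\]
To compute $\Phi_k(s)$, run the program in $K[\tau]/(\tau^{k+1})$ with $z_t=s_t\tau$, and read off the coefficient of $\tau^k$. Each of the $2^k$ runs takes polynomially many field operations, and the runs reuse the same space.

For arbitrary $A$, replace $L_i$ by $L_i+\xi x_i$ for $1\le i\le d$. The resulting sum $Z(\xi)$ is a polynomial in $\xi$ of degree at most $d$, and $Z(0)=Z$. The polynomial $\det(A+\xi I)$ is monic of degree $d$. Among any $2d+1$ elements $\xi$ of $K$, at least $d+1$ therefore make $A+\xi I$ invertible. Evaluate $Z(\xi)$ at $d+1$ such elements and interpolate.
\end{proof}

\section{Surplus algorithms}\label{sec:surplus}
We now turn Theorem~\ref{thm:sum} into a search algorithm for linear clauses, and apply it to cuts.

\subsection{Linear clauses and the conflict surplus}

\begin{theorem}\label{thm:eta}
For arbitrary hosts and conflicts, a randomized algorithm finds a CF-cut in $2^{\eta}n^{O(1)}$ time and polynomial space.
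\end{theorem}

The graph structure plays no role in the proof, which gives the following more general statement.

\begin{theorem}\label{thm:clauses}
Given $N$ linear clauses in $d\ge1$ variables, a randomized algorithm finds a nonzero satisfying vector in $2^{\max\{0,N-d\}}(N+d)^{O(1)}$ time and polynomial space.
\end{theorem}

Let the clauses be $(\lambda_i(x)=0)\lor(\mu_i(x)=0)$ for $1\le i\le N$. A \emph{selection} $\theta\in\bits^N$ keeps the equation $\lambda_i(x)=0$ if $\theta_i=1$, and the equation $\mu_i(x)=0$ if $\theta_i=0$. Call $\theta$ \emph{singular} if the $N$ kept equations have a nonzero solution. The clauses have a nonzero solution if and only if some selection is singular. Define
\begin{equation}\label{eq:P}
 P(a_1,\ldots,a_N)=\sum_{x\in\bits^d\setminus\{0\}}\ \prod_{i=1}^N\bigl(1+a_i\lambda_i(x)+(1+a_i)\mu_i(x)\bigr).
\end{equation}
This polynomial over $\F_2$ has degree at most one in each variable.

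\begin{lemma}\label{lem:selection}
For $\theta\in\bits^N$, we have $P(\theta)=1$ if $\theta$ is singular, and $P(\theta)=0$ otherwise.
\end{lemma}
\begin{proof}
At $a=\theta$, the $i$th factor in~\eqref{eq:P} is one if $x$ satisfies the $i$th kept equation, and zero otherwise. The solutions of the kept equations form a subspace of $\F_2^d$, say of dimension $c$. Thus $P(\theta)$ is $2^c-1$ modulo two, which is one exactly when $c\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clauses}]
If $N<d$, every selection is singular, and Gaussian elimination gives a solution. Assume that $k=N-d\ge0$. Construct a field $K$ of characteristic two with $4N\le|K|<8N$. An irreducible polynomial of the required degree $O(\log N)$ can be found by exhaustive search in polynomial time.

For $a\in K^N$, put $L_i=a_i\lambda_i+(1+a_i)\mu_i$, and let $Z$ be the sum in Theorem~\ref{thm:sum}. The vector $x=0$ contributes one to $Z$, so $P(a)=Z+1$. Since $|K|>2d$, we can evaluate $P$ at any point of $K^N$ in $2^kN^{O(1)}$ time and polynomial space.

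Choose $a\in K^N$ uniformly at random, and return nothing if $P(a)=0$. If the clauses have a nonzero solution, then $P$ is a nonzero polynomial by Lemma~\ref{lem:selection}. Its degree is at most $N$, so this outcome has probability at most $1/4$.

Suppose that $P(a)\ne0$. Since $P$ has degree at most one in $a_i$,
\[
 P(a)=a_i\,P(a|_{a_i=1})+(1+a_i)\,P(a|_{a_i=0}).
\]
Hence we can replace $a_i$ by zero or one and keep the value of $P$ nonzero. Doing this for $i=1,\ldots,N$ takes $N$ further evaluations and ends at a selection $\theta$ with $P(\theta)\ne0$. By Lemma~\ref{lem:selection}, $\theta$ is singular. Return a nonzero solution of its equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Fix the color of one vertex to be zero, and take the other $d=n-1$ colors as variables. The conditions~\eqref{eq:conflict} are $N=q$ linear clauses, whose nonzero solutions are the nonconstant feasible colorings with that vertex colored zero. Since $N-d\le\eta+1$ and $q\le n^4$, Theorem~\ref{thm:clauses} gives the stated bounds.
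\end{proof}

\begin{remark}
The selector problem of~\cite[Section~4.1]{KK} has as input a digraph of indegree two and $h$ vertex pairs. It asks for a nonconstant coloring in which every vertex agrees with an in-neighbor and each pair is monochromatic. These are $n+h$ linear clauses, so Theorem~\ref{thm:clauses} solves it in $2^hn^{O(1)}$ time, with no dependence on the degree imbalance. For $h=0$, we obtain a randomized replacement for the use of McCuaig's theorem in~\cite{KK}.
\end{remark}

\subsection{Matching conflicts and the degree-four surplus}
Following~\cite{KK}, let $p(\widehat G)=\sum_{e\in E}\max\{0,d_{\widehat G}(e)-1\}$. This quantity is zero exactly for matching conflicts.

\begin{corollary}\label{cor:matching}
A randomized algorithm finds a CF-cut within each of the following time bounds:
\begin{enumerate}[(i)]
\item $2^{\max\{0,\,m/2-n\}}n^{O(1)}$ for matching conflicts, which is polynomial when $m\le2n+O(\log n)$;
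\item $2^{s_4(G)/4}n^{O(1)}$ for matching conflicts;
\item $2^{(s_4(G)+2p(\widehat G))/4}n^{O(1)}$ for arbitrary conflicts.
\end{enumerate}
\end{corollary}
\begin{proof}
As in~\cite{KK}, summing degrees in $\widehat G$ gives $2q\le m+p(\widehat G)$, and summing degrees in $G$ gives
\begin{equation}\label{eq:degree-sum}
 m/2-n=\tfrac14\sum_{v\in V}(d_G(v)-4)\le s_4(G)/4.
\end{equation}
Thus $q-n\le m/2-n+p(\widehat G)/2\le(s_4(G)+2p(\widehat G))/4$. Apply Theorem~\ref{thm:eta}.
\end{proof}

\section{Conflict components}\label{sec:components}
So far we have spent one clause on each conflict. Treating a component of $\widehat G$ as a whole can save clauses. Let $t_2,t_3,t_4$ be the numbers of components isomorphic to $K_2,K_3,C_4$, respectively.

\begin{theorem}\label{thm:components}
Suppose that the conflicts are local and that every component of $\widehat G$ is $K_1$, $K_2$, $K_3$, or $C_4$. A randomized algorithm finds a CF-cut in $2^{(9s_4(G)+2t_3)/4}n^{O(1)}$ time. In particular, the time is polynomial when $\Delta(G)\le4$ and $t_3=0$.
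\end{theorem}

\subsection{Cliques and four-cycles}
In the next two lemmas we abbreviate $y_{e_j}$ to $y_j$.

\begin{lemma}\label{lem:clique}
The conflicts in a clique $\{e_1,\ldots,e_r\}$ of $\widehat G$ are equivalent to the $r-1$ linear clauses
\[
 (y_j=0)\lor(y_1+\cdots+y_{j-1}=0),\qquad 2\le j\le r.
\]
\end{lemma}
\begin{proof}
The conflicts say that at most one $y_j$ equals one. In that case all the clauses hold. Otherwise the clause indexed by the second such $j$ fails.
\end{proof}

Consequently, if $\widehat G$ is a disjoint union of $c$ cliques, local or not, then Theorem~\ref{thm:clauses} finds a CF-cut in $2^{\max\{0,m-c-n\}}n^{O(1)}$ time.

The conflicts in a four-cycle $e_1e_2e_3e_4$ of $\widehat G$ hold exactly when
\begin{equation}\label{eq:fourcycle}
 y_1=y_3=0\qquad\text{or}\qquad y_2=y_4=0.
\end{equation}
Call the four-cycle a \emph{star} if its four host edges have a common endpoint, its \emph{center}.

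\begin{lemma}\label{lem:fourcycle}
The conflicts in a local four-cycle that is not a star are equivalent to two linear clauses.
\end{lemma}
\begin{proof}
Four pairwise intersecting edges of a simple graph have a common endpoint. Hence two of the host edges are disjoint. By locality they are opposite in the four-cycle, say $e_1$ and $e_3$. Each of $e_2,e_4$ then joins an end of $e_1$ to an end of $e_3$.

If $e_2$ and $e_4$ are disjoint, the four edges form a cycle in $G$, and $y_1=y_2+y_3+y_4$. Otherwise, after exchanging the names of $e_1$ and $e_3$ if necessary, they meet in an end of $e_3$. Then $e_1,e_2,e_4$ form a triangle in $G$, and $y_1=y_2+y_4$.

In both cases, $y_3=0$ implies $y_1=y_2+y_4$. Condition~\eqref{eq:fourcycle} therefore says that $y_2+y_4=y_3=0$ or $y_2=y_4=0$. This is the conjunction of the clauses $y_2+y_4=0$ and $(y_2=0)\lor(y_3=0)$.
\end{proof}

For a star whose center has degree four, we save a clause by eliminating the center.

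\begin{proof}[Proof of Theorem~\ref{thm:components}]
Let $S$ be the set of star centers that have degree four in $G$. All edges at a vertex $v\in S$ belong to its star. In particular, no two vertices of $S$ are adjacent, since a joining edge would lie in two different components of $\widehat G$. It follows that $|V\setminus S|\ge2$.

Consider the star at $v\in S$, with $e_j=vw_j$. By~\eqref{eq:fourcycle}, some color for $v$ satisfies its conflicts if and only if
\begin{equation}\label{eq:star}
 \bigl(f(w_1)+f(w_3)=0\bigr)\lor\bigl(f(w_2)+f(w_4)=0\bigr).
\end{equation}
Any such color is also the color of a neighbor of $v$.

Form a system of linear clauses on the colors of $V\setminus S$. Use~\eqref{eq:star} for each star centered in $S$, and the four original conflicts for every other star. Use Lemmas~\ref{lem:clique} and~\ref{lem:fourcycle} for the remaining components. A coloring of $V\setminus S$ satisfies the system exactly when it extends to a feasible coloring of $G$. Such an extension is easy to compute, and it is nonconstant exactly when the coloring of $V\setminus S$ is. After fixing one color to be zero, we have $d=n-|S|-1$ variables.

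Let $N$ be the number of clauses. Charge each component its number of clauses, plus one if it is a star centered in $S$. The total charge is $N+|S|$. A component with $r$ vertices is charged at most $r/2$, with two exceptions. A triangle is charged $r/2+1/2$, and a star whose center has degree more than four is charged $r/2+2$. A vertex of degree $D\ge5$ is the center of at most $\lfloor D/4\rfloor\le D-4$ stars, so there are at most $s_4(G)$ stars of the latter kind. Using~\eqref{eq:degree-sum}, we get
\[
 N-d\le\frac m2+\frac{t_3}2+2s_4(G)-n+1\le\frac{9s_4(G)+2t_3}{4}+1.
\]
Theorem~\ref{thm:clauses} completes the proof.
\end{proof}

\subsection{A classification at maximum degree four}
We combine Theorem~\ref{thm:components} with three results on local conflicts from~\cite[Section~5]{KK}. At maximum degree four, CF-cut is polynomial-time solvable for components in $\{K_1,K_3\}$. At the same degree bound, it is NP-complete for components in $\{K_2,K_3\}$ and for components in $\{K_3,C_4\}$. On arbitrary hosts with components in $\{K_1,K_2,K_3,C_4\}$, a cut can be found in $2^{O(s_4(G)+t_2+t_4)}n^{O(1)}$ time.

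\begin{corollary}\label{cor:classification}
Let $\mathcal A\subseteq\{K_1,K_2,K_3,C_4\}$, and consider local conflicts with all components in $\mathcal A$.
\begin{enumerate}[(i)]
\item At maximum degree four, CF-cut is NP-complete if $\mathcal A$ contains $K_3$ together with $K_2$ or $C_4$. For every other $\mathcal A$, it is solvable in randomized polynomial time.
\item On arbitrary hosts, a randomized algorithm finds a CF-cut in $2^{O(s_4(G)+\min\{t_3,\,t_2+t_4\})}n^{O(1)}$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
In~(i), Theorem~\ref{thm:components} covers the families without $K_3$, and the quoted results cover those with $K_3$. For~(ii), run the faster of the two algorithms.
\end{proof}

\section{The boundary at logarithmic surplus}\label{sec:lower}
We now show that Theorem~\ref{thm:eta} and Corollary~\ref{cor:matching}(i) are tight. An instance of \SetCover{} consists of a universe of $u\ge1$ elements, subsets $S_1,\ldots,S_M$, and a budget $t$. It asks whether at most $t$ of the sets cover the universe. After trivial cases are removed, every element lies in some set and $1\le t\le u$.

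\begin{theorem}\label{thm:lower}
Restrict CF-cut to local, exactly $1$-regular conflicts.
\begin{enumerate}[(i)]
\item Let $\varphi$ be a computable, nondecreasing, unbounded function with positive integer values. If the instances with $m\le2n+\varphi(n)\log_2n$ can be solved in polynomial time, or if all instances can be solved in $2^{\eta/\varphi(\eta)}n^{O(1)}$ time, then $\mathrm{FPT}=\mathrm W[1]$.
\item If the problem can be solved in $c^{\eta}n^{O(1)}$ time for some $1<c<2$, then \SetCover{} can be solved in $(2-\varepsilon)^u(u+M)^{O(1)}$ time for some $\varepsilon>0$.
\item The problem has no polynomial kernel in $\eta$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.
\end{enumerate}
In~(i) and~(ii), a bounded-error randomized algorithm in the hypothesis yields bounded-error randomized algorithms in the conclusion.
\end{theorem}

The conclusion of~(ii) would refute the logarithmic-width Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT}. That conjecture is left open by the announced refutation for bounded width~\cite{CMZ}.

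\subsection{A reduction from Set Cover}

\begin{lemma}\label{lem:setcover}
A \SetCover{} instance can be transformed in polynomial time into an equivalent CF-cut instance with local, exactly $1$-regular conflicts, such that $n\ge M$, $\eta=u+t$, and $m=2n+2\eta$.
\end{lemma}

The two constant blocks below are taken from~\cite[Appendix~E.2]{KK}. The register adapts the two-row selection gadget of Slivkins~\cite{Slivkins}.

\begin{proof}
We build the host in stages. Every edge is introduced as a member of exactly one conflict, and the two edges of each conflict share an endpoint.

\paragraph{Constant blocks.}
Take two disjoint copies of $K_5$, on vertex sets $\{\alpha_0,\ldots,\alpha_4\}$ and $\{\beta_0,\ldots,\beta_4\}$. Pair the edges of the first copy into the conflicts $\{\alpha_i\alpha_{i-1},\alpha_i\alpha_{i-2}\}$, with indices modulo five, and treat the second copy in the same way. In a feasible coloring, $\alpha_i$ has the color of one of its \emph{predecessors} $\alpha_{i-1},\alpha_{i-2}$. No two vertices are predecessors of each other, so every color that occurs in a block occurs there at least three times. Hence both blocks are monochromatic.

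\paragraph{Gates and pins.}
A \emph{gate} $v\leftarrow(a,b)$ is a new vertex $v$ joined to two distinct earlier vertices $a,b$, with the conflict $\{va,vb\}$. It requires $f(v)\in\{f(a),f(b)\}$. The only block vertices used as inputs of gates will be $\alpha_0$ and $\beta_0$.

To \emph{pin} a gate $v$ to $\alpha$, add the edges $v\alpha_1,v\alpha_2$ as a conflict. This forces $v$ to take the color of the first block. Pinning to $\beta$ is symmetric. No gate will be pinned twice, so the host remains simple.

Every vertex outside the blocks will be a gate. If the blocks have the same color, then by induction so do all gates. We may therefore restrict attention to colorings in which the first block has color zero and the second has color one. All such colorings are nonconstant.

\paragraph{Registers.}
To build a \emph{register}, put $g_0=h_0=\alpha_0$ and add, for $j=1,\ldots,M$, the gates
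\[
 g_j\leftarrow(g_{j-1},\beta_0),\qquad x_j\leftarrow(h_{j-1},g_j),\qquad h_j\leftarrow(x_j,g_{j-1}).
\]
Then pin $h_M$ to $\alpha$.

\begin{claim}\label{cl:register}
A feasible coloring of a register gives color one to at most one vertex $x_j$. For every $a\in\{1,\ldots,M\}$, some feasible coloring gives color one to $x_a$.
\end{claim}
\begin{proof}
The gates $g_j$ make the sequence $f(g_0),\ldots,f(g_M)$ nondecreasing. Suppose that $f(x_a)=f(x_b)=1$ with $a<b$. If $f(g_a)=0$, then $f(g_j)=0$ for all $j\le a$, and induction gives $f(x_j)=f(h_j)=0$ for $1\le j\le a$. This is impossible, so $f(g_j)=1$ for all $j\ge a$. Both inputs of $h_b$ now have color one. By induction, $f(x_j)=f(h_j)=1$ for all $j\ge b$, contrary to the pin at $h_M$.

For the second statement, give color one to $x_a$ and to $g_a,\ldots,g_M$, and give color zero to the other gates. Then $g_a$ agrees with $\beta_0$, and every other $g_j$ agrees with $g_{j-1}$. The gate $x_a$ agrees with $g_a$, and every other $x_j$ agrees with $h_{j-1}$. The gate $h_a$ agrees with $g_{a-1}$, and every other $h_j$ agrees with $x_j$. The pin is satisfied as well.
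\end{proof}

\paragraph{Element tests.}
Create $t$ registers, sharing only the blocks, and write $x^i_j$ for the vertex $x_j$ of the $i$th register. For each element $e$ of the universe, list the vertices $x^i_j$ with $e\in S_j$ as $v_1,\ldots,v_l$. Put $o_0=\alpha_0$, add new gates $o_r\leftarrow(o_{r-1},v_r)$ for $r=1,\ldots,l$, and pin $o_l$ to $\beta$. These gates can be colored feasibly if and only if some $v_r$ has color one.

\paragraph{Correctness and size.}
In a nonconstant feasible coloring, normalized as above, the sets $S_j$ with $f(x^i_j)=1$ for some $i$ cover the universe. By Claim~\ref{cl:register}, there are at most $t$ of them. Conversely, given a cover with at most $t$ sets, let the registers choose these sets, with repetitions if needed. Every element test can then be satisfied.

The host is connected, because each gate is joined to earlier vertices and each $g_1$ is joined to both blocks. It has at least $M$ vertices. There is one conflict for each vertex and one for each of the $t+u$ pins. Hence $q=n+u+t$ and $m=2q$.
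\end{proof}

\subsection{Consequences of the reduction}
\MCC{} asks whether a graph with $k$ given vertex classes has a clique with one vertex in each class. It is $\mathrm W[1]$-hard in $k$~\cite{Book}. The following encoding is standard; see, for example, Lin~\cite{Lin}.

\begin{lemma}[$\star$]\label{lem:clique-cover}
A \MCC{} instance with $k\ge2$ classes and $n_0\ge2$ vertices can be transformed in polynomial time into an equivalent \SetCover{} instance with $M\ge n_0$ and $u+t\le3k^2\lceil\log_2n_0\rceil$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Apply Lemmas~\ref{lem:clique-cover} and~\ref{lem:setcover} to a \MCC{} instance. We obtain an equivalent instance of polynomial size with
\[
 n\ge n_0,\qquad \eta\le3k^2\lceil\log_2n_0\rceil,\qquad m-2n=2\eta\le12k^2\log_2n.
\]
Suppose that the first algorithm exists. If $\varphi(n_0)\ge12k^2$, it applies to our instance and decides it in polynomial time. Otherwise $n_0$ is bounded by a computable function of $k$, and we use exhaustive search.

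Suppose instead that the second algorithm exists. If $\varphi(\eta)\ge3k^2$, then $2^{\eta/\varphi(\eta)}\le2n_0$. Otherwise $\eta$ is bounded by a computable function of $k$. In every case, we have an FPT algorithm for \MCC{}.

(ii) We group the sets as in~\cite{CyganEtAl}. Fix an integer $r$ with $c^{1+1/r}<2$. Add fewer than $r$ new elements, each with its own singleton set and one more unit of budget, so that the budget becomes divisible by $r$. Replace the family by all unions of at most $r$ of its sets, and divide the budget by $r$. The new instance is equivalent to the old one and has polynomial size. Lemma~\ref{lem:setcover} turns it into an instance with $\eta\le(1+1/r)(u+r)$, which the assumed algorithm solves in $(c^{1+1/r})^u(u+M)^{O(1)}$ time.

(iii) Dom, Lokshtanov, and Saurabh~\cite{DLS} proved that \SetCover{} has no polynomial kernel in $u$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Lemma~\ref{lem:setcover} gives $\eta\le2u$. Since CF-cut is in NP and \SetCover{} is NP-hard, a polynomial kernel in $\eta$ would yield one in $u$.

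The reductions in~(i) and~(ii) are deterministic and make at most one call to the assumed algorithm, so they preserve bounded error.
\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}
Each conflict beyond the first $n$ costs at most a factor of two in the running time, whatever the host and the conflicts. For matching conflicts, the range of randomized polynomial time ends at $m=2n+O(\log n)$, under the assumption stated in the introduction. The following problems remain.

\begin{enumerate}
\item Is there a deterministic FPT algorithm in $\eta$? Our only random step is the search for a point at which the polynomial~\eqref{eq:P} does not vanish. Deterministic versions of Corollary~\ref{cor:matching}(ii) and of the degree-four case of Theorem~\ref{thm:components} are open as well.
\item Is the single-exponential dependence on $s_4(G)$ necessary? The hosts in Lemma~\ref{lem:setcover} have large degree-four surplus, so Theorem~\ref{thm:lower} does not apply to this parameter. For the same reason, it does not exclude a polynomial kernel in $s_4(G)$ for matching conflicts.
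\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:clique-cover}}
\begin{proof}
Let $V_1,\ldots,V_k$ be the classes, and put $\ell=\lceil\log_2n_0\rceil$. Give the vertices distinct names in $\bits^\ell$, and write $v_r$ for the $r$th bit of the name of $v$.

The universe contains one \emph{token} for each class and one for each unordered pair of classes. It also contains an element $(i,j,r,b)$ for every ordered pair $i\ne j$, every $r\in\{1,\ldots,\ell\}$, and every $b\in\bits$. There are two kinds of sets.
\begin{itemize}
\item A vertex $v\in V_i$ gives the set consisting of the token of $i$ and the elements $(i,j,r,v_r)$, for all $j\ne i$ and all $r$.
\item An edge $vw$ with $v\in V_i$, $w\in V_j$, and $i\ne j$ gives the set consisting of the token of $\{i,j\}$ and the elements $(i,j,r,1-v_r)$ and $(j,i,r,1-w_r)$, for all $r$.
\end{itemize}
The budget is the number of tokens, $t=k(k+1)/2$.

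Each set contains exactly one token. A cover within the budget must therefore choose exactly one vertex from each class and one edge between each pair of classes. Consider such a choice and an ordered pair $i\ne j$. Let $v$ be the vertex chosen in $V_i$, and let $v'$ be the end in $V_i$ of the edge chosen for $\{i,j\}$. The elements $(i,j,r,0)$ and $(i,j,r,1)$ are both covered exactly when $v_r=v'_r$. Hence the choice is a cover if and only if every chosen edge joins two chosen vertices. Such a choice exists exactly when there is a multicolored clique.

There are at least $n_0$ sets, and $u+t=k(k+1)+2k(k-1)\ell\le3k^2\ell$.
\end{proof}

\end{document}
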